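\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BN}{\mathbb{N}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BT}{\mathbb{T}}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\caC}{\mathcal{C}}
\newcommand{\caJ}{\mathcal{J}}
\newcommand{\caS}{\mathcal{S}}
\newcommand{\gd}{\delta}
\newcommand{\gve}{\varepsilon}
\newcommand{\gc}{\gamma}
\newcommand{\gf}{\varphi}
\DeclareMathOperator{\wid}{width}
\DeclareMathOperator{\dist}{dist}

\swapnumbers
\theoremstyle{plain}
\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem{pro}[lma]{Proposition}
\newtheorem{cor}[lma]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[lma]{Definition}
\newtheorem{dsc}[lma]{}

\begin{document}

\title[Tame families of configurations]{Bohr recurrence and tame families of
configurations in sets of positive upper density in $\BR^m$}
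\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which families of finite configurations can be found arbitrarily
close to every set of positive upper density in $\BR^m$, among all families
that are semialgebraic or, more generally, definable in an o-minimal
structure. The only obstructions are Bohr sets, and the recurrence constant
depends only on the density and the number of points. Ziegler's theorem
\cite{Z} is the case of the rotated dilates of one configuration. We also show
that along definable families Weyl's criterion implies the multiple ergodic
theorem for arbitrary commuting flows.
\end{abstract}

\maketitle

\section{Introduction}

The upper density of a measurable set $E\subset\BR^m$ is
\[
 \bar D(E)=\limsup_{|Q|\to\infty}\frac{|E\cap Q|}{|Q|},
\]
with $Q$ running over cubes. We write $E_\gd$ for the open $\gd$-neighborhood
of $E$. Which finite configurations must appear in $E$, or in $E_\gd$, as soon
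as $\bar D(E)>0$?

Furstenberg, Katznelson and Weiss \cite{FuKaW} proved that a planar set of
positive upper density realizes every large distance (see also \cite{Bo},
\cite{FaMa}). The analogous statement fails for three equally spaced points on
a line \cite{Bo}, and for every configuration which does not lie on a sphere
\cite{Gr}. Magyar and Sun \cite{MS} have recently proved it for spherical
configurations in high dimension. These obstructions disappear when $E$ is
replaced by $E_\gd$, as was shown in \cite{FuKaW} for triangles and by Ziegler
in general:

\begin{thm}[Ziegler \cite{Z}]\label{T:Z}
Suppose $m\ge2$, $\bar D(E)>0$ and $u_1,\dots,u_k\in\BR^m$. If $r$ is large
enough, then every $E_\gd$ contains a congruent copy of
$\{0,ru_1,\dots,ru_k\}$.
\end{thm}

Rotated dilates are one family of configurations among many. Families
parametrized by polynomials were studied by Potts \cite{Po}, by Bergelson,
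Leibman and Moreira \cite{BLM}, and by Austin \cite{Au2}, \cite{Au3}. For more
general curves and sets there is a good theory on nilmanifolds, due to
Bj\"orklund and Fish \cite{BjF}, to Kra, Shah and Sun \cite{KSS}, and to
Peterzil and Starchenko \cite{PS1}, \cite{PS2}. But the reduction to
nilmanifolds, on which \cite{Z} rests, is unavailable for most families. It
already fails for the corners $(x,y),(x+s,y),(x,y+s)$ in $\BR^2\times\BR^2$
with $|s|=r$.

We answer the question for $E_\gd$ for all tame families. Say that a subset of
$\BR^m$ \emph{contains the configuration} $v=(v_1,\dots,v_k)\in(\BR^m)^k$ if
it contains $x,x+v_1,\dots,x+v_k$ for some $x$.

\begin{dfn}
A sequence of sets $S_n\subset(\BR^m)^k$ is \emph{unavoidable} if for every $E$
with $\bar D(E)>0$ there is $n_0$ such that $E_\gd$ contains a configuration
from $S_n$ for all $n\ge n_0$ and all $\gd>0$.
\end{dfn}

Fix an o-minimal structure on the real field \cite{vdD}. The reader may take
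the sets definable from polynomials, the exponential function and analytic
functions on compact boxes \cite{DM}. A collection or sequence of sets is
\emph{tame} if all its members are fibers $\{v:(p,v)\in D\}$ of a single
definable set $D$. The parameters $p$ are arbitrary; for instance, any sequence
of semialgebraic sets of bounded complexity is tame. A collection of maps is
tame if the collection of their graphs is.

A \emph{Bohr set} is a set $\{v:\|\xi_j(v)\|_\BT<\gve,\ 1\le j\le q\}$, where
the $\xi_j$ are linear functionals, $\gve>0$, and $\|\cdot\|_\BT$ is the
distance to $\BZ$. For a set $\Xi$ of linear functionals, a \emph{$\Xi$-slab}
is a set $\{v:|\xi(v)-t|\le1\}$ with $\xi\in\Xi$, $t\in\BR$.

\begin{dfn}
The sequence $S_n$ \emph{fills} the linear subspace $V$ if the following holds.
For every $\gve>0$, every $J\in\BN$, and every finite set $\Xi$ of functionals
none of which vanishes identically on $V$, the set $S_n\cap V_\gve$ cannot be
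covered by $J$ or fewer $\Xi$-slabs once $n$ is large.
\end{dfn}

For $V=\{0\}$ this says that $\dist(0,S_n)\to0$. Our main result is:

\begin{thm}\label{T:main}
For a tame sequence $S_n\subset(\BR^m)^k$ the following are equivalent.
\begin{enumerate}
\item The sequence is unavoidable.
\item Every Bohr set in $(\BR^m)^k$ meets $S_n$ for all large $n$.
\item Every subsequence has a further subsequence which fills a linear
subspace.
\end{enumerate}
If they hold and $\bar D(E)\ge\alpha>0$, then for all large $n$ there is
$v\in S_n$ with
\begin{equation}\label{eq:main}
 \bar D\big(E_\gd\cap(E_\gd-v_1)\cap\dots\cap(E_\gd-v_k)\big)>c
 \qquad\text{for all }\gd>0,
\end{equation}
where $c>0$ depends only on $\alpha$ and $k$.
\end{thm}

In particular, a definable set of Bohr recurrence is a set of multiple
recurrence. For arbitrary sets this is far from true: Bohr recurrence does not
imply measurable recurrence \cite{Kr}, which in turn does not imply double
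recurrence \cite{Fu}.

The criterion is easy to apply. We give four consequences. The first concerns
the dilates of an arbitrary definable set of configurations.

\begin{cor}\label{C:dil}
Let $\Gamma\subset(\BR^m)^k$ be definable. The sequence $r_n\Gamma$ is
unavoidable for all $r_n\to\infty$ if and only if $\Gamma$ is not covered by
finitely many affine hyperplanes missing the origin.
\end{cor}

Theorem \ref{T:Z} is the case $\Gamma=SO(m)u$. The second consequence lets the
shape in that theorem vary freely.

\begin{cor}\label{C:shape}
Let $\BF=\BR$ if $m\ge3$, and $\BF=\BC=\BR^2$ if $m=2$. Let
$u^n\in(\BR^m)^k$ be any sequence. Then $SO(m)u^n$ is unavoidable if and only
if there is no $\lambda\in\BF^k$ for which $|\sum_i\lambda_iu_i^n|$ has a limit
point in $(0,\infty)$.
\end{cor}

Thus for $m\ge3$ every $E_\gd$ contains a congruent copy of every simplex whose
inradius exceeds a constant depending only on $E$. In the plane this is false:
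a small neighborhood of the lattice $\BZ[e^{i\pi/3}]$ contains none of the
triangles $(0,n,ne^{i\pi/3}+\frac12)$ in any position.

The third is a multidimensional Szemer\'edi theorem along curves, with no
assumption of growth or independence.

\begin{cor}\label{C:curve}
Let $\gc:(0,\infty)\to(\BR^m)^k$ be definable. The sequence $\gc([n,\infty))$
is unavoidable if and only if no linear combination of the coordinates of
$\gc(t)$ has a finite nonzero limit as $t\to\infty$.
\end{cor}

The fourth needs no definability. For $k=1$ it is due to Kolountzakis
\cite{Ko}, who finds the two points in $E$ itself.

\begin{cor}\label{C:norm}
Let $\|\cdot\|$ be a norm on $\BR^m$. The sequence
$\{(y,2y,\dots,ky):\|y\|=r_n\}$ is unavoidable for all $r_n\to\infty$ if and
only if the unit ball is not a polytope.
\end{cor}

The same method gives a convergence theorem.

\begin{thm}\label{T:conv}
Let $\gc_n:(0,1)^d\to\BR^N$ be a tame sequence of maps such that
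\begin{equation}\label{eq:weyl}
 \int e^{2\pi i\xi(\gc_n(t))}\,dt\longrightarrow0
 \qquad\text{for every linear functional }\xi\ne0 .
\end{equation}
Then for any commuting measure preserving $\BR^N$-actions $T_1,\dots,T_k$ and
bounded functions $f_1,\dots,f_k$, the limits
\[
 \lim_{n\to\infty}\int\prod_{i=1}^kT_i^{\gc_n(t)}f_i\,dt,\qquad
 \lim_{n\to\infty}\frac1{n^N}\int_{[0,n]^N}\prod_{i=1}^kT_i^vf_i\,dv
\]
exist in $L^2$ and are equal.
\end{thm}

Rotations of the circle show that (\ref{eq:weyl}) is necessary. The existence
of the second limit is the continuous form of Tao's theorem \cite{Ta}, and the
case of one polynomial curve is due to Austin \cite{Au2}, \cite{Au3}.

The idea of the proofs is as follows. We show that the averages of a multiple
correlation function over long segments parallel to $w$ lie, at \emph{every}
point, between two correlation functions which are constant along $w$ and have
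almost the same mean. A large tame set contains long, almost straight arcs.
Hence we can discard one direction and use induction on the dimension. No
nilfactors are needed.

Passing to tangent lines is the idea of \cite{FuKaW} and \cite{Z}, and the
lines attached to unbounded definable sets go back to Peterzil and Steinhorn
\cite{PSt}. Extending a system in order to simplify its characteristic factors
is due to Austin \cite{Au1}, and we use it in the form found by Host \cite{Ho}.
A characteristic factor which mixes one direction with whole subspaces, as ours
does, appears in \cite{Au2}. All our results concern $E_\gd$. By the examples
of \cite{Bo}, Theorem \ref{T:main} is false for $E$ itself.

\section{From the Geometric Problem to a Recurrence Problem.}

We recall the correspondence principle of \cite{FuKaW}, keeping track of
densities.

\begin{pro}\label{P:corr}
Given $E\subset\BR^m$, there are a measure preserving $\BR^m$-action
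$(X,\mu,T)$ and a set $A$ with $\mu(A)\ge\bar D(E)$ such that for all $v$ and
all $\gd>0$
\[
 \bar D\Big(E_\gd\cap\bigcap_{i=1}^k(E_\gd-v_i)\Big)\ge
 \mu\Big(A\cap\bigcap_{i=1}^kT^{-v_i}A\Big).
\]
\end{pro}

\begin{proof}
Let $X$ be the compact space of $1$-Lipschitz functions $\BR^m\to[0,1]$, with
$T$ acting by translation, and let $\psi_E=\min(1,\dist(\cdot,E))$. Take cubes
$Q_n$ along which $\bar D(E)$ is attained. Let $\mu$ be a weak$^*$ limit point
of the distributions of $T^x\psi_E$, with $x$ uniform in $Q_n$. It is
invariant. The set $A=\{\psi:\psi(0)=0\}$ is closed, so
$\mu(A)\ge\bar D(E)$. For $\gd\le1$ the set
$\{\psi:\psi(0),\psi(v_1),\dots,\psi(v_k)<\gd\}$ is open, so its measure is at
most the left hand side. It contains the set on the right.
\end{proof}

The main part of Theorem \ref{T:main} is therefore the following statement.

\begin{thm}[Dynamical Version]\label{T:dyn}
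For $\alpha>0$ and $k\in\BN$ there is $c>0$ with the following property. Let
$S_n\subset(\BR^m)^k$ be a tame sequence which fills a linear subspace, let
$(X,\mu,T)$ be an $\BR^m$-action, and let $\mu(A)\ge\alpha$. Then for all large
$n$ there is $v\in S_n$ with
\[
 \mu(A\cap T^{-v_1}A\cap\dots\cap T^{-v_k}A)>c .
\]
\end{thm}

\section{Preliminaries.}

All vector spaces are real, finite dimensional and Euclidean. An \emph{action}
of a vector space is a jointly measurable measure preserving action on a
standard probability space $(X,\mu)$. We write $T^vf=f\circ T^v$, and recall
that $v\mapsto T^vf$ is continuous in $L^2$. Functions are real valued.
Ergodicity is never assumed.

\begin{dsc}{\bf Correlation functions.}
A \emph{correlation function} on $V$ is a function
\[
 a(v)=\int T_0^vf_0\cdots T_k^vf_k\,d\mu ,
\]
where $k$ is arbitrary, the $T_i$ are commuting $V$-actions on some space $X$,
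and the $f_i$ are bounded. It is bounded and uniformly continuous. Let
$\caC(V)$ be the uniformly closed linear span of all correlation functions.

A \emph{mean} on $V$ is a positive translation invariant linear functional $M$
on the bounded uniformly continuous functions, with $M(1)=1$. Means exist
because $V$ is abelian. They commute with integrals of uniformly continuous
families of functions; in particular, averaging translates of $a$ does not
change $M(a)$. If $\pi$ is the orthogonal projection onto a subspace $U$, then
$b\mapsto M(b\circ\pi)$ is a mean on $U$, which we also denote by $M$.
\end{dsc}

\begin{dsc}{\bf Cubes.}
Let $T_1,\dots,T_p$ be commuting actions of vector spaces $G_1,\dots,G_p$, and
let $K=(K_1,\dots,K_p)$ be positive numbers. Let the variables $h_j^0,h_j^1$
$(1\le j\le p)$ be independent and uniform in the ball of radius $K_j$ about
$0\in G_j$. For bounded $\gf$ put
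\[
 \Delta_h\gf=\prod_{\omega\in\{0,1\}^p}
 T_1^{h_1^{\omega_1}}\cdots T_p^{h_p^{\omega_p}}\gf,\qquad
 \Box_K(\gf;T_1,\dots,T_p)=\BE_h\int\Delta_h\gf\,d\mu .
\]
The next two lemmas are versions of results in \cite{Ho} and \cite{Au1}. We
prove them in the form we need.
\end{dsc}

\begin{lma}\label{L:CS}
Suppose $p\ge1$ and $G_1=\dots=G_p=Z$. Let
$g(z)=\int\gf\prod_{j=1}^pT_j^z\gf_j\,d\mu$, where $|\gf_j|\le1$. Then for
every $z\in Z$
\[
 \big|\BE_h\,g(z+h_1^0+\dots+h_p^0)\big|^{2^p}\le\Box_K(\gf;T_1,\dots,T_p).
\]
\end{lma}

\begin{proof}
Write $h_j=h_j^0$, and compose the integrand with
$T_1^{-h_1}\cdots T_p^{-h_p}$. The factor containing $\gf_j$ then does not
depend on $h_j$. For $j=1,\dots,p$ in turn, apply the Cauchy--Schwarz
inequality in all the variables other than $h_j$. This removes the factors
containing $\gf_j$ and doubles $h_j$. What remains is $\Box_K(\gf)$, since the
balls are symmetric.
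\end{proof}

\begin{lma}\label{L:ext}
Let $G=G_1\times\dots\times G_p\times G'$ act on $X$, and write $T_j$ for the
action of $G_j$. For an extension $Y$ of this $G$-action, let $\caJ_Y$ be the
$\sigma$-algebra generated by the sets which are invariant under at least one
of $G_1,\dots,G_p$. Given $f$ on $X$ with $|f|\le1$, and $\eta>0$, there are an
extension $Y$ and radii $K$ such that
\[
 \Box_K\big(f-\BE(f|\caJ_Y);T_1,\dots,T_p\big)<\eta .
\]
\end{lma}

\begin{proof}
The energy $e(Y)=\|\BE(f|\caJ_Y)\|_2^2\le1$ does not decrease under extensions.
Choose an extension $(Y,\nu)$ whose energy is within $\theta^2$ of the
supremum, and put $\gf=f-\BE(f|\caJ_Y)$.

Define measures $\nu_j$ on $Y^{\{0,1\}^j}$ as follows: $\nu_0=\nu$, and $\nu_j$
is the relatively independent square of $\nu_{j-1}$ over the sets invariant
under the diagonal action of $G_j$. Applying the mean ergodic theorem $p$ times
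gives
\begin{equation}\label{eq:cube}
 \int\prod_\omega\gf(y_\omega)\,d\nu_p
 =\lim_{K_p\to\infty}\cdots\lim_{K_1\to\infty}\Box_K(\gf;T_1,\dots,T_p).
\end{equation}
If a transformation $R$ preserves $\nu_{j-1}$ and commutes with the diagonal
action of $G_j$, then $R\times R$ preserves $\nu_j$. Also $\nu_j$ is preserved
when $G_j$ acts diagonally on the first half of the coordinates only. Hence we
obtain a measure preserving $G$-action on $Y^*=(Y^{\{0,1\}^p},\nu_p)$ by
letting $G'$ act on all coordinates, and $G_j$ on those with $\omega_j=0$. The
coordinate $\omega=0$ makes $Y^*$ an extension of $Y$.

If $\omega_j=1$ then $\gf(y_\omega)$ is $G_j$-invariant. So
$\prod_{\omega\ne0}\gf(y_\omega)$ is $\caJ_{Y^*}$-measurable, and
(\ref{eq:cube}) is at most
\[
 2^{2^p}\|\BE(\gf|\caJ_{Y^*})\|_2
 =2^{2^p}\big(e(Y^*)-e(Y)\big)^{1/2}\le2^{2^p}\theta .
\]
This is less than $\eta$ if $\theta$ is small.
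\end{proof}

\begin{dsc}{\bf Tame sets.}\label{D:tame}
Applying a fixed first order formula to the members of a tame collection gives
a tame collection. Beyond this we use two standard facts. They follow from cell
decomposition, the $C^1$ monotonicity theorem and uniform finiteness
\cite[Chapters 3, 6, 7]{vdD}.
\begin{enumerate}
\item[(a)] For a tame collection of sets there are $J$ and a tame collection of
continuous paths with the following property. Each of the sets is a union of at
most $J$ pieces, and any two points of a piece are joined within it by one of
the paths. (The pieces are cells. They are definably homeomorphic to open
cubes, uniformly in the parameter, and the paths are the images of segments.)
\item[(b)] For a tame collection of maps $\gc:(0,1)\to V$ and a finite cover of
the unit sphere of $V$ by caps, there is $J$ with the following property. For
each $\gc$, the interval $(0,1)$ splits, up to finitely many points, into at
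most $J$ open intervals. On each of these either $\gc$ is constant, or $\gc$ is
$C^1$, $|\gc'|$ is positive and monotone, and $\gc'/|\gc'|$ stays in one cap.
\end{enumerate}
\end{dsc}

\begin{dsc}{\bf The Furstenberg--Katznelson theorem.}
By \cite{FuKa}, for $\alpha>0$ and $k\in\BN$ there is $L$ such that every
subset of $\{1,\dots,L\}^k$ with at least $\alpha L^k/2$ elements contains a
set $\{z,z+ne_1,\dots,z+ne_k\}$ with $1\le n\le L$. We put
\[
 c=c(\alpha,k)=\alpha/(6L^{k+1}).
\]
\end{dsc}

\begin{lma}\label{L:FK}
Let $T_1,\dots,T_k$ be commuting $V$-actions, $\mu(A)\ge\alpha$, and
$a(v)=\mu(A\cap T_1^{-v}A\cap\dots\cap T_k^{-v}A)$. Then $M(a)\ge3c$ for some
mean $M$ on $V$.
\end{lma}

\begin{proof}
Fix $v$. The points $x$ such that $T_1^{z_1v}\cdots T_k^{z_kv}x\in A$ for at
least $\alpha L^k/2$ values of $z\in\{1,\dots,L\}^k$ form a set of measure at
least $\alpha/2$. Summing over $z$ and $n$ gives
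$L^k\sum_{n=1}^La(nv)\ge\alpha/2$. Now take any mean $M_0$, and let
$M(g)=\frac1L\sum_{n=1}^LM_0(g(n\,\cdot))$.
\end{proof}

\section{The Main Theorem}

For a unit vector $w\in V$ and $H>0$ write
\[
 A_H^wa(v)=\frac1H\int_0^Ha(v+sw)\,ds .
\]
The following proposition takes the place of the reduction to nilfactors in
\cite{Z}. It holds for every direction $w$, and the inequalities hold at every
point of $V$.

\begin{pro}\label{P:line}
Let $M$ be a mean on $V$, let $w$ be a unit vector, and let $\pi$ be the
orthogonal projection onto $U=w^\perp$. For $a\in\caC(V)$ and $\gve>0$ there
are $b^-,b^+\in\caC(U)$ such that $M(b^+-b^-)<\gve$ and
\begin{equation}\label{eq:sand}
 b^-\circ\pi\le A_H^wa\le b^+\circ\pi\qquad\text{for all large }H .
\end{equation}
\end{pro}

\begin{proof}
Let $\wid(a)$ be the infimum of $M(b^+-b^-)$ over the pairs in $\caC(U)$ which
satisfy (\ref{eq:sand}). This is a seminorm, and $\wid(a)\le2\|a\|_\infty$. So
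it suffices to show that it vanishes on the functions
\begin{equation}\label{eq:form}
 a(u+sw)=\int\prod_{j=0}^dR_j^s\Big(\prod_{i\in I_j}T_i^uf_i\Big)d\mu
 \qquad(u\in U,\ s\in\BR).
\end{equation}
Here $I_0,\dots,I_d$ are disjoint finite sets, the $R_j$ are $\BR$-actions, the
$T_i$ are $U$-actions, and all these actions commute. Every correlation
function has this form, with each $I_j$ a singleton.

We argue for all systems at once, by induction on $d$ and, for fixed $d$, on
$|I_0|$. The sizes of the other $I_j$ play no role. If $d=0$ then $a$ does not
depend on $s$ and is a correlation function of $u$, so $\wid(a)=0$. If $d\ge1$
and $I_0$ is empty, then $a$ has the form (\ref{eq:form}) with $d-1$ in place
of $d$.

Suppose then that $d\ge1$ and $I_0=\{0,1,\dots,l\}$. Composing the integrand
with $R_0^{-s}T_0^{-u}$, we may assume that $R_0$ and $T_0$ are trivial. We may
also assume $|f_i|\le1$. The remaining actions form one action of a product
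$G$, with a copy of $U$ for each $T_i$ and a copy of $\BR$ for each $R_j$.
Let $\eta>0$, and apply Lemma \ref{L:ext} to $f_0$ and the $l+d$ factors of $G$
which act by $T_1,\dots,T_l,R_1,\dots,R_d$. Passing to the extension $Y$ does
not change $a$. We get $f_0=f'+f''$, where $f'$ is $\caJ_Y$-measurable,
$|f''|\le2$, and for some radii $K'=(K'_1,\dots,K'_l)$ and $K=(K_1,\dots,K_d)$
\begin{equation}\label{eq:small}
 \Box_{(K',K)}(f'';T_1,\dots,T_l,R_1,\dots,R_d)<\eta .
\end{equation}
Let $a=a'+a''$ be the corresponding decomposition.

\emph{The function $a'$.} The function $f'$ is an $L^2$ limit of linear
combinations of products $g_1\cdots g_l\,\tilde g_1\cdots\tilde g_d$ of bounded
functions, where $g_i$ is $T_i$-invariant and $\tilde g_j$ is $R_j$-invariant.
The corresponding functions (\ref{eq:form}) converge uniformly to $a'$. Put
such a product in place of $f_0$. Since $g_i=T_i^ug_i$, we can absorb $g_i$
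into $f_i$. Since $\tilde g_j=R_j^s\tilde g_j$, we can regard $\tilde g_j$ as
a new member of the $j$-th group, with the trivial $U$-action. The result has
the form (\ref{eq:form}) with the same $d$ and with $I_0=\{1,\dots,l\}$. By
induction, $\wid(a')=0$.

\emph{The function $a''$.} Let $F_u=f''\prod_{i=1}^lT_i^uf_i$ and
\[
 \beta(u)=\Box_K(F_u;R_1,\dots,R_d)\ge0 .
\]
For fixed $u$, Lemma \ref{L:CS} applies to $s\mapsto a''(u+sw)$, with
$\gf=F_u$. A shift of $s$ by at most $\sum K_j$ changes an average of this
function over an interval of length $H$ by at most $4\sum K_j/H$. Therefore
\begin{equation}\label{eq:beta}
 |A_H^wa''(v)|\le\beta(\pi v)^{1/2^d}+\frac4H\sum_jK_j
 \qquad\text{for all }v\in V .
\end{equation}
With $\Delta_h$ taken with respect to $R_1,\dots,R_d$, we have
\[
 \beta=\BE_h\beta_h,\qquad
 \beta_h(u)=\int\Delta_hf''\,\prod_{i=1}^lT_i^u\Delta_hf_i\,d\mu .
\]
Each $\beta_h$ is a correlation function on $U$, and $h\mapsto\beta_h$ is
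continuous in the uniform norm. Hence $\beta\in\caC(U)$. By the invariance of
$M$ and a second application of Lemma \ref{L:CS},
\[
 M(\beta_h)^{2^l}\le\Box_{K'}(\Delta_hf'';T_1,\dots,T_l).
\]
(For $l=0$ both sides equal $\int\Delta_hf''\,d\mu$.) The average over $h$ of
the right hand side is the quantity in (\ref{eq:small}). By Jensen's
inequality, $M(\beta)\le\eta^{1/2^l}$.

For $\theta>0$ and $x\ge0$ we have $x^{1/2^d}\le\theta+\theta^{1-2^d}x$. So by
(\ref{eq:beta}) the functions $b^\pm=\pm(2\theta+\theta^{1-2^d}\beta)$ satisfy
(\ref{eq:sand}) for $a''$. It follows that
\[
 \wid(a)\le\wid(a'')\le4\theta+2\theta^{1-2^d}\eta^{1/2^l}.
\]
Let $\eta\to0$ and then $\theta\to0$.
\end{proof}

By compactness, finitely many directions suffice.

\begin{cor}\label{C:caps}
Let $V\ne\{0\}$, let $M$ be a mean, $a\in\caC(V)$ and $\gve>0$. There are
$\eta>0$ and, for $1\le j\le q$, unit vectors $w_j$, numbers $H_j>0$ and
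functions $b_j\in\caC(w_j^\perp)$ such that:
\begin{enumerate}
\item[(i)] $|a(v)-a(v')|\le\gve$ whenever $|v-v'|\le\eta$;
\item[(ii)] the caps $\Omega_j=\{w:|w|=1,\ |w-w_j|<\eta/H_j\}$ cover the unit
sphere;
\item[(iii)] $A_{H_j}^{w_j}a\ge b_j\circ\pi_j$ and $M(b_j)\ge M(a)-\gve$, where
$\pi_j$ is the orthogonal projection onto $w_j^\perp$.
\end{enumerate}
\end{cor}

\begin{proof}
Choose $\eta$ by uniform continuity. For each $w$ choose $b^\pm$ and $H$ by
Proposition \ref{P:line}. Since $M(a)=M(A_H^wa)\le M(b^+)$, we have
$M(b^-)\ge M(a)-\gve$. Now take a finite subcover of the resulting caps.
\end{proof}

The caps are chosen so that a curve $g$, parametrized by arc length and with
tangent in $\Omega_j$, satisfies
\begin{equation}\label{eq:flat}
 |g(\sigma+s)-g(\sigma)-sw_j|\le\eta\qquad(0\le s\le H_j).
\end{equation}
We can now describe the tame sets on which a correlation function stays below
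its mean.

\begin{pro}\label{P:slab}
Let $M$ be a mean on $V$, $a\in\caC(V)$ and $\gve>0$. There is a finite set
$\Xi$ of nonzero functionals on $V$ with the following property. For every tame
collection $\caS$ of subsets of $V$ there is $J$ such that each $S\in\caS$ on
which $a\le M(a)-\gve$ is covered by at most $J$ $\Xi$-slabs.
\end{pro}

\begin{proof}
We use induction on $\dim V$. If $V=\{0\}$, such a set $S$ is empty. Otherwise
apply Corollary \ref{C:caps} with $\gve/3$. Let $\Xi_j$ be given by the
induction hypothesis for $b_j$ and $\gve/3$. Let $\Xi$ consist of the
functionals $\xi\circ\pi_j$, for $\xi\in\Xi_j$ and $1\le j\le q$, and of one
further nonzero functional $\xi_0$.

For $S\in\caS$ put
\[
 S^j=\{v\in S:\dist(v+sw_j,S)\le\eta\text{ for all }s\in[0,H_j]\},\qquad
 S^0=S\setminus\bigcup_{j=1}^qS^j .
\]
As $S$ varies, the sets $S^0$ form a tame collection, and so do the sets
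$\pi_j(S^j)$ for each $j\ge1$.

Suppose $a\le M(a)-\gve$ on $S$. For $v\in S^j$, $j\ge1$, properties (i) and
(iii) give
\[
 b_j(\pi_jv)\le A_{H_j}^{w_j}a(v)\le M(a)-2\gve/3\le M(b_j)-\gve/3 .
\]
By induction $\pi_j(S^j)$ is covered by boundedly many $\Xi_j$-slabs. Hence
$S^j$ is covered by boundedly many $\Xi$-slabs.

It remains to cover $S^0$. Split it into pieces by \ref{D:tame}(a), and split
each of the connecting paths into arcs by \ref{D:tame}(b). An arc in $S^0$ with
tangent in $\Omega_j$ has length at most $H_j$, for otherwise it would contain
a point of $S^j$, by (\ref{eq:flat}). So the paths have bounded length. Thus
$S^0$ is a union of boundedly many sets of bounded diameter, and boundedly many
$\{\xi_0\}$-slabs cover it.
\end{proof}

\begin{dsc}{\em Proof of Theorem \ref{T:dyn}.}
Let $S_n$ fill $V$, and let $\pi$ be the orthogonal projection onto $V$. Put
$a(v)=\mu(A\cap\bigcap_iT^{-v_i}A)$. The restriction of $a$ to $V$ is a
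correlation function for the actions $T_i^v=T^{v_i}$. By Lemma \ref{L:FK} there
is a mean on $V$ with $M(a|_V)\ge3c$. Choose $\gve>0$ so that
$|a(v)-a(\pi v)|<c$ on $V_\gve$.

The sets $\pi(S_n\cap V_\gve)$ form a tame collection. Apply Proposition
\ref{P:slab} to it, with the function $a|_V$ and the number $c$, to get $\Xi$
and $J$. For large $n$ the set $S_n\cap V_\gve$ is not covered by $J$ or fewer
slabs of the functionals $\xi\circ\pi$, $\xi\in\Xi$. So its projection is not
covered by $J$ or fewer $\Xi$-slabs. Hence there is $v\in S_n\cap V_\gve$ with
$a(\pi v)>2c$, and then $a(v)>c$. \qed
\end{dsc}

\begin{dsc}{\em Proof of Theorem \ref{T:main}.}
(3)$\Rightarrow$(1). Suppose that for infinitely many $n$ no $v\in S_n$
satisfies (\ref{eq:main}). A subsequence of these $S_n$ fills a subspace. This
contradicts Theorem \ref{T:dyn} and Proposition \ref{P:corr}.

(1)$\Rightarrow$(2). Consider the Bohr set given by $\gve$ and the functionals
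$\xi_j(v)=\sum_i\langle\xi_{ji},v_i\rangle$. The set
\[
 E=\{x\in\BR^m:\|\langle\xi_{ji},x\rangle\|_\BT<\gve/4k\text{ for all }i,j\}
\]
is itself a Bohr set, and so has positive upper density. For small $\gd$ the
points of $E_\gd$ satisfy the same inequalities with $\gve/2k$. Every
configuration contained in $E_\gd$ then belongs to the given Bohr set.

(2)$\Rightarrow$(3). Call a subspace $V$ \emph{admissible} for an infinite set
$\Lambda\subset\BN$ if, for every $\gve>0$ and every Bohr set $B$, we have
$S_n\cap V_\gve\cap B\ne\emptyset$ for all large $n\in\Lambda$. This property
passes to infinite subsets of $\Lambda$, and by (2) the whole space has it.
Given a subsequence, choose $V$ of least dimension which is admissible for
some infinite set $\Lambda$ of its indices. We claim that
$(S_n)_{n\in\Lambda}$ fills $V$.

Suppose not. After shrinking $\Lambda$, there are $\gve>0$, functionals
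$\xi_1,\dots,\xi_J$ not vanishing identically on $V$, and numbers $t_{j,n}$
such that
\[
 S_n\cap V_\gve\subset\bigcup_{j=1}^J\{v:|\xi_j(v)-t_{j,n}|\le1\}
 \qquad(n\in\Lambda).
\]
We may assume that for each $j$ either $|t_{j,n}|\to\infty$ or $t_{j,n}$ is
bounded. For each $j$ in turn we shrink $\Lambda$, and find $\gve_j>0$ and a
Bohr set $B_j$, so that $S_n\cap V_{\gve_j}\cap B_j$ misses the $j$-th slab for
all $n\in\Lambda$. A finite intersection of Bohr sets contains a Bohr set, so
this contradicts the admissibility of $V$.

Suppose $|t_{j,n}|\to\infty$. The measure of the set of
$\theta\in(0,\frac1{10})$ with $\|\theta t_{j,n}\|_\BT\ge\frac14$ tends to
$\frac1{20}$. So some $\theta$ has this property for infinitely many
$n\in\Lambda$. For these $n$ the slab misses
$B_j=\{\|\theta\xi_j\|_\BT<\frac1{10}\}$, and any $\gve_j$ will do.

Suppose $t_{j,n}$ is bounded, so that $|\xi_j|\le C$ on the $j$-th slab for all
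$n$. The subspace $W=V\cap\ker\xi_j$ is smaller than $V$, hence not admissible
for $\Lambda$. So there are $\gve'>0$ and a Bohr set $B'$ with
$S_n\cap W_{\gve'}\cap B'=\emptyset$ for infinitely many $n\in\Lambda$. Choose
$\gve_j$ so that $v\in V_{\gve_j}$ and $|\xi_j(v)|<\gve_j$ imply
$v\in W_{\gve'}$. Let $B_j$ be a Bohr set inside
$B'\cap\{\|\xi_j/2C\|_\BT<\gve_j/2C\}$. A point of $B_j$ in the slab has
$|\xi_j(v)|<\gve_j$, so this choice works. \qed
\end{dsc}

\section{Proofs of the Corollaries.}

\begin{dsc}{\em Proof of Corollary \ref{C:dil}.}
If $\Gamma\subset\bigcup_{j\le q}\{\xi_j=1\}$, then $(n+\frac12)\Gamma$ misses
the Bohr set $\{\|\xi_j\|_\BT<\frac12,\ j\le q\}$ for every $n$.

Otherwise, let $V$ be a subspace of least dimension such that $\Gamma\cap V$ is
not covered by finitely many affine hyperplanes missing the origin. Then
$\Gamma\cap V$ is not covered by finitely many sets $\{\xi=t\}$ with
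$\xi|_V\ne0$ either, because those with $t=0$ cut $V$ in smaller subspaces.
Given $\Xi$ and $J$, we can therefore choose $J+1$ points of $\Gamma\cap V$,
one after another, at which each $\xi\in\Xi$ takes distinct values. For large
$n$, no $\Xi$-slab contains two of their dilates by $r_n$. So $r_n\Gamma$ fills
$V$. \qed
\end{dsc}

To recover Theorem \ref{T:Z}, note that $SO(m)$ is a connected analytic
manifold. If finitely many hyperplanes $\{\xi_j=1\}$ covered $SO(m)u$, one of
them would contain it. This is impossible, as $\int_{SO(m)}P\,dP=0$.

\begin{dsc}{\em Proof of Corollary \ref{C:shape}.}
Write $\lambda\cdot v=\sum_i\lambda_iv_i$ and $S_n=SO(m)u^n$. The sequence
$S_n$ is tame, and $|\lambda\cdot v|$ is constant on each $S_n$. Suppose
$|\lambda\cdot u^n|$ has a limit point $\rho\in(0,\infty)$. Then infinitely
many $S_n$ miss $\{v:\dist(\lambda\cdot v,3\rho\BZ^m)<\rho/2\}$, which contains
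a Bohr set.

Suppose there is no such limit point. Given a subsequence, refine it so that
the space $Z=\{\lambda\in\BF^k:\lambda\cdot u^n\to0\}$ has the largest possible
dimension. Then $|\lambda\cdot u^n|\to\infty$ for all $\lambda\notin Z$. Put
$V=\{v:\lambda\cdot v=0\text{ for all }\lambda\in Z\}$. For each $\gve>0$ we
have $S_n\subset V_\gve$ for large $n$.

Let $\xi(v)=\sum_i\langle\xi_i,v_i\rangle$ be nonzero on $V$, and consider the
functions $\psi_n(P)=\xi(Pu^n)$ on $SO(m)$. We claim that
$\|\psi_n\|_2\to\infty$. If $m\ge3$, let $\lambda^j$ be the vector of $j$-th
coordinates of $\xi_1,\dots,\xi_k$. Then
$\xi(v)=\sum_j\langle e_j,\lambda^j\cdot v\rangle$, so some $\lambda^j$ is not
in $Z$. Schur's orthogonality relations give
$\|\psi_n\|_2^2=\frac1m\sum_j|\lambda^j\cdot u^n|^2$. If $m=2$, then
$\xi(v)=\operatorname{Re}(\lambda\cdot v)$ with
$\lambda=(\bar\xi_i)_i\notin Z$, and
$\|\psi_n\|_2^2=\frac12|\lambda\cdot u^n|^2$. This proves the claim.

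Now suppose that infinitely many $S_n$ are covered by $J$ $\Xi$-slabs. The
$\psi_n$ lie in a finite dimensional space of analytic functions of mean zero.
So, along a subsequence, for each $\xi\in\Xi$ the functions
$\psi_n/\|\psi_n\|_2$ converge uniformly to a nonconstant analytic function.
Choose $J+1$ rotations $P$ at which each of these limits takes distinct values.
For large $n$ no $\Xi$-slab contains two of the points $Pu^n$, a contradiction.
Thus the subsequence fills $V$. \qed
\end{dsc}

\begin{dsc}{\em Proof of Corollary \ref{C:curve}.}
If $\xi(\gc(t))\to\rho\ne0$, then $\gc(t)$ eventually leaves the Bohr set
$\{\|\xi/2\rho\|_\BT<\frac14\}$. Otherwise, by the monotonicity theorem, each
$\xi(\gc(t))$ tends to $0$ or to $\pm\infty$. The functionals of the first kind
form a linear space; let $V$ be their common kernel. Then
$\dist(\gc(t),V)\to0$, and $|\xi(\gc(t))|\to\infty$ whenever $\xi|_V\ne0$.
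Hence $\gc([n,\infty))$ fills $V$. \qed
\end{dsc}

\begin{dsc}{\em Proof of Corollary \ref{C:norm}.}
For a polytope use Corollary \ref{C:dil}. Suppose the unit ball is not a
polytope. Take $A$ from Proposition \ref{P:corr}, and let
$a(y)=\mu(\bigcap_{i=0}^kT^{-iy}A)$. Apply Lemma \ref{L:FK}, and Proposition
\ref{P:slab} for the collection of all segments in $\BR^m$. We get $\Xi$ and
$J$ such that any segment on which $a\le2c$ is covered by $J$ $\Xi$-slabs.

A convex body is the intersection of its supporting half-spaces at smooth
boundary points, so the ball has infinitely many tangent hyperplanes. Choose a
smooth point $y_0$ of the unit sphere whose tangent space is not the kernel of
any $\xi\in\Xi$. Choose a tangent vector $w$ at $y_0$ with $\xi(w)\ne0$ for all
$\xi\in\Xi$. If $H$ is large enough, then for every $r$ the segment
$ry_0+[0,H]w$ contains a point where $a>2c$. As $r\to\infty$, the norm equals
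$r+o(1)$ uniformly on this segment. By uniform continuity, for large $r$ there
is $y$ with $\|y\|=r$ and $a(y)>c$. \qed
\end{dsc}

\section{Convergence of the Averages.}

Call a sequence of maps $\gc_n:(0,1)^d\to V$ \emph{$\Xi$-spread} if for each
$\xi\in\Xi$ the functions $|\xi(\gc_n(t)-\gc_n(t'))|$ tend to infinity in
measure, as functions of $(t,t')$. We begin with the analogue of Proposition
\ref{P:slab} for averages along curves.

\begin{pro}\label{P:curve}
Let $M$ be a mean on $V$, $a\in\caC(V)$ and $\gve>0$. There is a finite set
$\Xi$ of nonzero functionals such that every tame $\Xi$-spread sequence
$\gc_n:(0,1)\to V$ satisfies
\[
 \int_Ia(\gc_n(t))\,dt\ge|I|\,(M(a)-\gve)-o(1)\qquad(n\to\infty),
\]
uniformly over the intervals $I\subset(0,1)$.
\end{pro}

\begin{proof}
We use induction on $\dim V$, the case $V=\{0\}$ being trivial. Apply Corollary
\ref{C:caps} with $\gve/3$, and the induction hypothesis to each $b_j$ with
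$\gve/3$. Form $\Xi$ as in the proof of Proposition \ref{P:slab}. Let
$\kappa_n$ be the supremum of the lengths of the intervals whose image under
$\gc_n$ has diameter at most $\max_jH_j$. Since $\gc_n$ is $\{\xi_0\}$-spread,
$\kappa_n\to0$.

By \ref{D:tame}(b) it suffices to consider two kinds of intervals $I$. If
$\gc_n$ is constant on $I$, then $|I|\le\kappa_n$ and we are done. Otherwise
$\gc_n$ has monotone speed on $I$ and its tangent lies in a cap $\Omega_j$. Let
$g(\sigma)$ be the parametrization of this arc by arc length, and write
$dt=\rho(\sigma)\,d\sigma$, with $\rho$ monotone. Extend $\rho$ to $\BR$ by
zero, and extend $g$ continuously with velocity $w_j$. Then (\ref{eq:flat})
holds for all $\sigma$.

Let $0\le s\le H_j$. By monotonicity, $\|\rho-\rho(\cdot-s)\|_1$ is twice the
integral of $\rho$ over an interval of length $s$, so it is at most
$2\kappa_n$. Using (\ref{eq:flat}), (i) and (iii), we obtain
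\[
\begin{split}
 \int_Ia(\gc_n(t))\,dt
 &=\int\frac1{H_j}\int_0^{H_j}a(g(\sigma+s))\,ds\,\rho(\sigma)\,d\sigma
   +O(\kappa_n)\\
 &\ge\int_I\big(b_j(\pi_j\gc_n(t))-\gve/3\big)\,dt-O(\kappa_n).
\end{split}
\]
The sequence $\pi_j\gc_n$ is tame and $\Xi_j$-spread. By induction the last
line is at least $|I|(M(b_j)-2\gve/3)-o(1)$, and $M(b_j)\ge M(a)-\gve/3$.
\end{proof}

\begin{pro}\label{P:equi}
Let $\gc_n:(0,1)^d\to V$ be a tame sequence satisfying (\ref{eq:weyl}). Then
$\int a(\gc_n(t))\,dt\to M(a)$ for every $a\in\caC(V)$ and every mean $M$.
\end{pro}

\begin{proof}
Let $F(x)=(\sin\pi x/\pi x)^2$. For $\xi\ne0$, dominated convergence gives
\[
 \iint F\big(\xi(\gc_n(t)-\gc_n(t'))\big)\,dt\,dt'
 =\int_{-1}^1(1-|s|)\Big|\int e^{2\pi is\xi(\gc_n(t))}dt\Big|^2ds
 \longrightarrow0 .
\]
We have $F\ge4/\pi^2$ on $[-\frac12,\frac12]$, and $\xi$ may be replaced by any
nonzero multiple. So $\gc_n$ is $\Xi$-spread for every set $\Xi$ of nonzero
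functionals.

Fix $\gve>0$ and take $\Xi$ from Proposition \ref{P:curve}. Any subsequence can
be refined so that $|\xi(\gc_n(t)-\gc_n(t'))|\to\infty$ for all $\xi\in\Xi$ and
almost every $(t,t')$. Write $t'-t$ in polar coordinates. By Fubini's theorem
there is a direction such that, on almost every chord of the cube in that
direction, this divergence holds for almost every pair of points. On each such
chord the $\gc_n$ form a tame $\Xi$-spread sequence of curves. Proposition
\ref{P:curve} and Fatou's lemma give
$\liminf\int a(\gc_n(t))\,dt\ge M(a)-\gve$ along the refined subsequence.

It follows that $\liminf\int a(\gc_n(t))\,dt\ge M(a)$ along the whole sequence.
Now apply the same to $-a$.
\end{proof}

\begin{dsc}{\em Proof of Theorem \ref{T:conv}.}
Write $\Phi(\gc)=\int\prod_iT_i^{\gc(t)}f_i\,dt$. The function
\[
 a(v,v')=\int\prod_{i=1}^kT_i^vf_i\cdot T_i^{v'}f_i\,d\mu
\]
is a correlation function on $\BR^N\times\BR^N$. Fix a mean $M$ on that space.
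If $\gc_n$ and $\tilde\gc_n$ are two tame sequences satisfying (\ref{eq:weyl}),
then so is $(t,t')\mapsto(\gc_n(t),\tilde\gc_n(t'))$. By Proposition
\ref{P:equi},
\[
 \langle\Phi(\gc_n),\Phi(\tilde\gc_n)\rangle\longrightarrow M(a).
\]
The same holds for the pairs $(\gc_n,\gc_n)$ and
$(\tilde\gc_n,\tilde\gc_n)$. Hence
$\|\Phi(\gc_n)-\Phi(\tilde\gc_n)\|_2\to0$. Applied to two subsequences of
$\gc_n$, this shows that $\Phi(\gc_n)$ is a Cauchy sequence. Applied to
$\tilde\gc_n(t)=nt$ on $(0,1)^N$, it identifies the limit. \qed
\end{dsc}

\begin{thebibliography}{FuKaW}

\bibitem[Au1]{Au1} T. Austin, \emph{On the norm convergence of non-conventional
ergodic averages}, Ergodic Theory Dynam. Systems 30 (2010).

\bibitem[Au2]{Au2} T. Austin, \emph{Norm convergence of continuous-time
polynomial multiple ergodic averages}, Ergodic Theory Dynam. Systems 32 (2012).

\bibitem[Au3]{Au3} T. Austin, \emph{Equidistribution of joinings under
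off-diagonal polynomial flows of nilpotent Lie groups}, Ergodic Theory Dynam.
Systems 33 (2013).

\bibitem[BLM]{BLM} V. Bergelson, A. Leibman, C. G. Moreira, \emph{From
discrete- to continuous-time ergodic theorems}, Ergodic Theory Dynam. Systems
32 (2012).

\bibitem[BjF]{BjF} M. Bj\"orklund, A. Fish, \emph{Equidistribution of dilations
of polynomial curves in nilmanifolds}, Proc. Amer. Math. Soc. 137 (2009).

\bibitem[Bo]{Bo} J. Bourgain, \emph{A Szemer\'edi type theorem for sets of
positive density in $\BR^k$}, Israel J. Math. 54 (1986).

\bibitem[vdD]{vdD} L. van den Dries, \emph{Tame topology and o-minimal
structures}, Cambridge University Press, 1998.

\bibitem[DM]{DM} L. van den Dries, C. Miller, \emph{On the real exponential
field with restricted analytic functions}, Israel J. Math. 85 (1994).

\bibitem[FaMa]{FaMa} K. Falconer, J. Marstrand, \emph{Plane sets with positive
density at infinity contain all large distances}, Bull. London Math. Soc. 18
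(1986).

\bibitem[Fu]{Fu} H. Furstenberg, \emph{Recurrence in ergodic theory and
combinatorial number theory}, Princeton University Press, 1981.

\bibitem[FuKa]{FuKa} H. Furstenberg, Y. Katznelson, \emph{An ergodic
Szemer\'edi theorem for commuting transformations}, J. Analyse Math. 34 (1978).

\bibitem[FuKaW]{FuKaW} H. Furstenberg, Y. Katznelson, B. Weiss, \emph{Ergodic
theory and configurations in sets of positive density}, in Mathematics of
Ramsey Theory, Springer, 1990.

\bibitem[Gr]{Gr} R. L. Graham, \emph{Recent trends in Euclidean Ramsey theory},
Discrete Math. 136 (1994).

\bibitem[Ho]{Ho} B. Host, \emph{Ergodic seminorms for commuting transformations
and applications}, Studia Math. 195 (2009).

\bibitem[Ko]{Ko} M. Kolountzakis, \emph{Distance sets corresponding to convex
bodies}, Geom. Funct. Anal. 14 (2004).

\bibitem[KSS]{KSS} B. Kra, N. Shah, W. Sun, \emph{Equidistribution of dilated
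curves on nilmanifolds}, J. London Math. Soc. 98 (2018).

\bibitem[Kr]{Kr} I. K\v r\'\i\v z, \emph{Large independent sets in
shift-invariant graphs}, Graphs Combin. 3 (1987).

\bibitem[MS]{MS} \'A. Magyar, W. Sun, \emph{Spherical point configurations in
sets of positive density}, arXiv:2612.46769.

\bibitem[PS1]{PS1} Y. Peterzil, S. Starchenko, \emph{O-minimal flows on
nilmanifolds}, Duke Math. J. 170 (2021).

\bibitem[PS2]{PS2} Y. Peterzil, S. Starchenko, \emph{Limits of definable
families and dilations in nilmanifolds}, preprint.

\bibitem[PSt]{PSt} Y. Peterzil, C. Steinhorn, \emph{Definable compactness and
definable subgroups of o-minimal groups}, J. London Math. Soc. 59 (1999).

\bibitem[Po]{Po} A. Potts, \emph{Multiple ergodic averages for flows and an
application}, Illinois J. Math. 55 (2011).

\bibitem[Ta]{Ta} T. Tao, \emph{Norm convergence of multiple ergodic averages
for commuting transformations}, Ergodic Theory Dynam. Systems 28 (2008).

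\bibitem[Z]{Z} T. Ziegler, \emph{Nilfactors of $\BR^m$-actions and
configurations in sets of positive upper density in $\BR^m$}, J. Analyse Math.
99 (2006).

\end{thebibliography}

\end{document}
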